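\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\q}{{\protect\underline{\mathsf{q}}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\gen}[1]{\left<#1\right>}
\newcommand{\nord}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\om}{Hom}
\DeclareMathOperator{\ad}{ad}

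\begin{document}

\title[Nonlocal $\q$-vertex algebras generated by quantum currents]{Bases and characters of the nonlocal $\q$-vertex algebras generated by quantum currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ko\v{z}i\'{c} proved that a quasi-commutative set of vertex operators generates a nonlocal $\q$-vertex algebra. He found bases and Rogers--Ramanujan characters for certain proper subspaces of the structures generated by the level one Frenkel--Jing and Koyama operators for $U_q(\widehat{\mathfrak{sl}}_2)$. We describe the generated algebra explicitly, under a weaker hypothesis. We then find a basis of the entire algebra generated by the Frenkel--Jing and Koyama operators, in every simply-laced type. For $\mathfrak{sl}_2$ its character is a rational function corrected by the two Rogers--Ramanujan series. Finally, using currents of Ding--Feigin type, we obtain bases and characters at every positive level, where the corrections are the Andrews--Gordon series.
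\end{abstract}

\maketitle

\section*{Introduction}

The principal subspaces of standard $\widehat{\mathfrak{sl}}_2$-modules, introduced by B. L. Feigin and A. V. Stoyanovsky \cite{FS}, have monomial bases counted by the sum sides of the Rogers--Ramanujan and Andrews--Gordon identities. Their vertex algebraic theory was developed by G. Georgiev \cite{G} and by S. Capparelli, J. Lepowsky and A. Milas \cite{CLM}, among others. Quantum principal subspaces were studied by J. Ding and Feigin \cite{DF} and by S. Ko\v{z}i\'{c} \cite{Ko1}.

In \cite{Ko2}, Ko\v{z}i\'{c} attached to quantum currents a structure built from the products
\[
b(z)_{-r-1}c(z)=\frac{1}{[r]_\q!}\,b^{[r]}(z)\,c(z\q^r),\qquad r\geq 0,
\]
where $b^{[r]}$ is the $r$th $\q$-derivative. Using Zorn's lemma, he proved that each quasi-commutative set $\Sc$ lies in a smallest nonlocal $\q$-vertex algebra $\gen{\Sc}$. For the level one Frenkel--Jing operator $x(z)$ and Koyama's operator $\Y(z)$, he found bases of the subspaces spanned by $x(z)_{l_m}\cdots x(z)_{l_1}1$ and by $x(z)_{l_m}\cdots x(z)_{l_1}\Y(z)$. For a specially chosen degree, their characters are the two Rogers--Ramanujan sums. He also observed that the algebra $\gen{x(z)}$ is much larger than the first subspace, and left it undetermined. In \cite{Ko3} he changed the products by means of a grading, so that the currents generate a smaller algebra, with character $\sum_r k^rq^{r^2}/(1-q)\cdots(1-q^r)$ at level $k$. We know of no basis or character formula for the original algebra. In this paper we keep the original products and determine the whole algebra.

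In Section \ref{sec:structure} we replace quasi-commutativity by $\q$-regularity, which allows poles away from the lattice $\q^{\mathbb{Z}}$, and we replace the existence statement by a formula. For $p\in\N^m$ put $\|p\|=\sum_j\max(p_j-p_{j-1},0)$, where $p_0=0$.

\begin{thm*}[\ref{structure}]
Every $\q$-regular set $\Sc$ generates a nonlocal $\q$-vertex algebra. It is spanned by the operators
\[
z^{-n}\sum_{\|p\|\leq n}c_p\,b_1(z\q^{p_1})\cdots b_m(z\q^{p_m}),\qquad b_j\in\Sc,\quad m,n\geq 0,
\]
such that $\sum_pc_pf(\q^{p_1},\dots,\q^{p_m})=0$ for all polynomials $f$ of degree less than $n$.
\end{thm*}

In Section \ref{sec:one} we apply this to the level one operators of all simply-laced types and find explicit bases. For $\mathfrak{sl}_2$ we have $\gen{x(z),\Y(z)}=\gen{x(z)}\oplus V^1$, where $V^1$ is the part linear in $\Y(z)$. Give each factor $x(z)$ and each $\q$-derivative the weight $1$, as for the classical conformal weight, and write $(t)_m=(1-t)\cdots(1-t^m)$.

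\begin{thm*}[\ref{levelone}, for $\mathfrak{sl}_2$]
We have
\begin{align*}
\ch\gen{x(z)}&=\frac{1+t}{1-t-t^2}-\frac{t}{1-t}\sum_{m\geq0}\frac{t^{m^2}}{(t)_m},\\
\ch V^1&=\frac{1}{(1-t-t^2)^2}-\frac{t}{(1-t)^2}\sum_{m\geq0}\frac{t^{m^2+m}}{(t)_m}.
\end{align*}
\end{thm*}

At level $k\geq2$ the product $x^{[1]}(z)_{-1}x(z)$ does not exist. In Section \ref{sec:higher} we therefore work, as in \cite[Section 5]{Ko2}, with currents $\tx_i(z)$ of Ding--Feigin type. For all simply-laced types, all $k\geq1$ and all $h\geq0$, Theorem \ref{algebra} gives a basis of the algebra generated by the $\tx_i(z\q^j)$, $0\leq j\leq h$. For $h\geq k-1$, Theorem \ref{module} gives a basis of the module generated by a Koyama operator of weight $\Lambda$ and its $\q$-derivatives. Here $\Lambda$ is any sum of level one weights, so in type $A$ it is any dominant integral weight. For $\mathfrak{sl}_2$, $h\geq k-1$ and $\Lambda=k_0\Lambda_0+k_1\Lambda_1$, the character equals an explicit count of monomials minus
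\[
\frac{t}{(1-t)^{e}}\prod_{\substack{n\geq1\\ n\not\equiv0,\pm(k_0+1)\ (\mathrm{mod}\ 2k+3)}}\frac{1}{1-t^n},
\]
where $e=1$ for the algebra ($k_1=0$) and $e=2$ for the modules. Thus every Andrews--Gordon product occurs.

The modules we treat are closed under $\q$-differentiation. They contain the modules $\gen{\Y(z)}$ of \cite{Ko2}, which are not closed under it, and we do not obtain a character formula for those submodules.

\section{Preliminaries}

\subsection{Quantum calculus}
We work over $\F=\mathbb{C}(q^{1/2})$ and set $\q=q^2$, $[r]=(q^r-q^{-r})/(q-q^{-1})$ and $[r]_\q=(\q^r-1)/(\q-1)$. For a series $b(z)$ put
\[
Rb(z)=b(z\q),\qquad Db(z)=b^{[1]}(z)=\frac{b(z\q)-b(z)}{z(\q-1)}.
\]
Then $DR=\q RD$ and $D(bc)=b\,Dc+Db\,Rc$. For $p\in\mathbb{Z}^m$ we write $\q^p=(\q^{p_1},\dots,\q^{p_m})$ and $|p|=p_1+\dots+p_m$. The interval $[0,n]$ means $\{0,1,\dots,n\}$.

We regard a function of $p\in[0,n]$ as a function of the node $\q^p$, and we denote by $\partial^r$ its divided difference at $1,\q,\dots,\q^r$. Applied to $p\mapsto b(z\q^p)$, it gives $z^rD^rb(z)/[r]_\q!$. The functionals $\partial^0,\dots,\partial^n$ are dual to the Newton polynomials $(w-1)(w-\q)\cdots(w-\q^{r-1})$. Put $\partial^r=\partial^{r_1}\otimes\dots\otimes\partial^{r_m}$ for $r\in[0,n]^m$. Duality gives the following fact.
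\begin{itemize}
\item[(N)] Among the functionals on the functions on $[0,n]^m$, those which annihilate all polynomials in $\q^p$ of degree less than $d$ are spanned by the $\partial^r$ with $|r|\geq d$.
\end{itemize}

\begin{lem}\label{grid}
Let $f(w_1,\dots,w_m)$ have degree at most $n$. Suppose that $f(\q^p)=0$ either for all $p\in\N^m$ with $|p|\leq n$, or for all $p$ with $n\geq p_1\geq\dots\geq p_m\geq0$. Then $f=0$.
\end{lem}

\begin{proof}
Use induction on $m+n$. The restriction of $f$ to $w_m=1$ vanishes, so $f=(w_m-1)f'$. Rescale by $\q$ the variable $w_m$ in the first case, and all variables in the second. Then $f'$ satisfies the hypothesis with $n-1$ in place of $n$.
\end{proof}

For $0\leq c\leq k$ define series $G_{k,c}^{(m)}(t)$ by
\begin{equation}\label{AG}
\sum_{m\geq0}G^{(m)}_{k,c}(t)\,y^m=\sum_{N_1\geq\dots\geq N_k\geq0}\frac{y^{N_1+\dots+N_k}\,t^{\sum_sN_s(N_s-1)+N_{c+1}+\dots+N_k}}{(t)_{N_1-N_2}\cdots(t)_{N_{k-1}-N_k}(t)_{N_k}}.
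\end{equation}
We use two results of Andrews \cite[Chapter 7]{A}. First, $G^{(m)}_{k,c}$ counts, by their sum, the partitions with $m$ nonnegative parts whose multiplicities $f_0,f_1,\dots$ satisfy $f_0\leq c$ and $f_s+f_{s+1}\leq k$ for all $s$. Second, at $y=t$ the series \eqref{AG} equals $\prod(1-t^n)^{-1}$, taken over $n\geq1$ with $n\not\equiv0,\pm(c+1)$ modulo $2k+3$.

\subsection{Level one operators}
Let $\mathfrak{g}$ be a simply-laced simple Lie algebra with Cartan matrix $(a_{ij})_{i,j\in I}$. We call the elements of $I$ \emph{colors}, and we call $i,j$ \emph{adjacent} if $a_{ij}=-1$. Let $I_1$ be the set of $o\in I$ for which $\Lambda_o$ has level one.

Let $K(1)$ be the Fock space of the Heisenberg algebra with $[a_i(r),a_j(-r)]=[a_{ij}r][r]/r$ for $r>0$. Let $\F\{Q\}$ be the twisted group algebra of the root lattice, in which $e^{\alpha_i}e^{\alpha_j}=(-1)^{a_{ij}}e^{\alpha_j}e^{\alpha_i}$. By \cite{FJ}, the level one integrable highest weight $U_q(\widehat{\mathfrak{g}})$-modules are $L_0=K(1)\otimes\F\{Q\}$ and $L_o=K(1)\otimes\F\{Q\}e^{\lambda_o}$, $o\in I_1$. Denote their direct sum by $L^1$. The currents $x_i=x_i^+$ and $\phi_i$ act on it by
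\begin{align*}
x_i(z)&=\exp\Big(\sum_{r>0}\frac{q^{-r/2}}{[r]}a_i(-r)z^r\Big)\exp\Big(-\sum_{r>0}\frac{q^{-r/2}}{[r]}a_i(r)z^{-r}\Big)\otimes e^{\alpha_i}z^{\partial_{\alpha_i}},\\
\phi_i(z)&=\exp\Big(-(q-q^{-1})\sum_{r>0}a_i(-r)z^r\Big)\otimes q^{-\partial_{\alpha_i}}.
\end{align*}
Define $a_j^*(\pm r)$ by $\sum_j[a_{ij}r]a_j^*(\pm r)=a_i(\pm r)$. Koyama's operator (cf.\ \cite{Koy,Ko2}) is
\[
\Y_o(z)=\exp\Big(\sum_{r>0}q^{r/2}a_o^*(-r)z^r\Big)\exp\Big(-\sum_{r>0}q^{r/2}a_o^*(r)z^{-r}\Big)\otimes e^{\lambda_o}(-z)^{\partial_{\lambda_o}}.
\]
It maps $L_0$ to $L_o((z))$, with $e^{\lambda_o}$ acting by right multiplication. We extend it by zero to $L^1$. Normal ordering gives
\begin{align}
x_i(w)x_j(w')&=\nord{x_i(w)x_j(w')}\cdot\begin{cases}(w-w')(w-\q^{-1}w'),&i=j,\\(w-q^{-1}w')^{-1},&a_{ij}=-1,\\1,&a_{ij}=0,\end{cases}\label{xx}\\
x_i(w)\Y_o(u)&=\Y_o(u)x_i(w)=(w-u)^{\delta_{io}}\,\nord{x_i(w)\Y_o(u)},\label{xY}\\
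x_i(w)\phi_j(w'q^{1/2})&=\frac{q^{a_{ij}}w-w'}{w-q^{a_{ij}}w'}\,\phi_j(w'q^{1/2})x_i(w),\label{xphi}
\end{align}
where the fractions are expanded in powers of $w'/w$.

\subsection{Operators of level $k$}
Let $L=(L^1)^{\otimes k}$, and call its tensor factors \emph{slots}. Under Drinfeld's coproduct (see \cite{DM,Ko3}), the current of color $i$ acts as the sum of the operators
\[
x_i^{(s)}(z)=\phi_i(zq^{1/2})\otimes\dots\otimes\phi_i(zq^{s-3/2})\otimes x_i(zq^{s-1})\otimes1\otimes\dots\otimes1,\qquad1\leq s\leq k.
\]
The Heisenberg generators act as $A_i(\pm r)=\sum_sq^{r(s-(k+1)/2)}a_i^{(s)}(\pm r)$, where $a_i^{(s)}$ acts in slot $s$. For $r>0$,
\begin{equation}\label{heis}
[A_i(r),A_j(-r)]=\frac{[a_{ij}r][kr]}{r},\qquad[A_i(\pm r),x_j^{(s)}(z)]=\frac{[a_{ij}r]}{r}q^{-kr/2}z^{\pm r}x_j^{(s)}(z).
\end{equation}
Define $A_i^*$ from $A_i$ in the same way as $a_i^*$ from $a_i$, and put
\[
\kappa_i(z)=\exp\Big(\sum_{r>0}(\q^r-1)q^{kr/2}A_i^*(-r)z^r\Big),\qquad\tx_i(z)=\kappa_i(z)\sum_{s=1}^kx_i^{(s)}(z).
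\]
By \eqref{heis},
\begin{equation}\label{xkappa}
x_j^{(s)}(w)\kappa_i(w')=\Big(\frac{w-\q w'}{w-w'}\Big)^{\delta_{ij}}\kappa_i(w')x_j^{(s)}(w).
\end{equation}
For $\mathfrak{sl}_2$, the operator $\tx(z)$ is the commutative current $\widetilde{x}^+(z)$ of \cite{DF}. In higher rank we use $A_i^*$ where \cite{DF} uses $A_i$. This keeps the relations between different colors rational.

Let $\Lambda=k_0\Lambda_0+\sum_{i\in I}k_i\Lambda_i$ be dominant integral of level $k$, with $k_i=0$ for $i\notin I_1$. Split the slots into intervals $B_0$ and $B_i$ of sizes $k_0$ and $k_i$, with $B_0$ first. For $k_i>0$ put $d_i=k-\max B_i$. When $\Lambda\neq k\Lambda_0$, define $\Y_\Lambda(z)\in\om(L_0^{\otimes k},L((z)))$ as the tensor product which has $1$ in the slots of $B_0$ and $\Y_i(zq^{s-1}\q^{d_i})$ in each slot $s\in B_i$.

Relations \eqref{xx}--\eqref{xphi} and \eqref{xkappa} give
\begin{equation}\label{sum}
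\begin{split}
&\tx_{i_1}(w_1)\cdots\tx_{i_m}(w_m)\Y_\Lambda(u)=\sum_{\sigma\in\{1,\dots,k\}^m}\Omega_\sigma N_\sigma,\\
&\Omega_\sigma=\prod_{j<l}\omega_{jl}\prod_{j:\,\sigma_j\in B_{i_j}}(w_j-\q^{d_{i_j}}u).
\end{split}
\end{equation}
Here $\omega_{jl}=1$ for distinct nonadjacent colors, and otherwise $\omega_{jl}$ is given by the table
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|ccc}
&\sigma_j=\sigma_l&\sigma_j<\sigma_l&\sigma_j>\sigma_l\\\hline
i_j=i_l&(w_j-\q w_l)(w_j-\q^{-1}w_l)&\dfrac{\q w_j-w_l}{w_j-w_l}&\dfrac{w_j-\q w_l}{w_j-w_l}\\
a_{i_ji_l}=-1&\dfrac{1}{w_j-q^{-1}w_l}&\dfrac{q^{-1}w_j-w_l}{w_j-q^{-1}w_l}&1
\end{array}
\]
Up to a power of $q$, the operator $N_\sigma$ is $\prod_j\kappa_{i_j}(w_j)$ times a tensor product. Its slot $s$ contains the $\phi_{i_j}(w_jq^{s-1/2})$ with $\sigma_j>s$, followed by the normally ordered product of the $x_{i_j}(w_jq^{s-1})$ with $\sigma_j=s$ and of the $s$th factor of $\Y_\Lambda(u)$. Formula \eqref{sum} also holds without $\Y_\Lambda(u)$, if the last product is omitted. The same is true of the next proposition.

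\begin{pro}\label{poles}
Let $g=\prod(w_j-q^{-1}w_l)$, taken over the pairs $j<l$ of adjacent colors. Then $g$ times \eqref{sum} takes values in $L((w_1,\dots,w_m,u))$. When two neighboring currents are interchanged, together with their variables, this expression changes sign if their colors are adjacent and is unchanged otherwise.
\end{pro}

\begin{proof}
After multiplication by $g$, the only denominators are the simple factors $w_j-w_l$ with $i_j=i_l$. By the table and the relations for the $e^{\alpha_i}$, the stated symmetry holds term by term when these denominators are cleared. Order the currents by color. The numerator is then antisymmetric in the variables of each color, so it is divisible by the denominators.
\end{proof}

\section{Structure of nonlocal $\q$-vertex algebras}\label{sec:structure}

\subsection{Regular sets}
In this section $L$ is any vector space and $\mathcal{E}(L)=\om(L,L((z)))$.

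\begin{defn}
A word $\bb=(b_1,\dots,b_m)$ in $\mathcal{E}(L)$ is \emph{$\q$-regular} if there is a homogeneous polynomial $g$, with $g(\q^p)\neq0$ for all $p\in\mathbb{Z}^m$, such that
\[
G=g(w_1,\dots,w_m)\,b_1(w_1)\cdots b_m(w_m)\in\om(L,L((w_1,\dots,w_m))).
\]
In this case we define the \emph{lattice monomial} with \emph{positions} $p$ by
\[
\bb(z\q^p)=b_1(z\q^{p_1})\cdots b_m(z\q^{p_m})=G(z\q^p)/g(z\q^p).
\]
A set is $\q$-regular if all words in it are.
\end{defn}

The lattice monomial does not depend on $g$, because $g'G=gG'$ for a second choice $g'$. The quasi-commutativity of \cite{Ko2} is the case $g=1$. Denominators are handled here as in Li's theory of quasi-compatibility \cite{L} and in \cite{Ko3}.

\begin{lem}\label{assoc}
If $\Sc$ is $\q$-regular, then so is the $\F[z^{\pm1}]$-span $\mathcal{B}$ of its lattice monomials. The product of lattice monomials is their concatenation. Hence $\mathcal{B}$ is an associative algebra with automorphism $R$.
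\end{lem}

\begin{proof}
Take words $\bb^1,\dots,\bb^e$ with data $(g_j,G_j)$, and let $(g,G)$ be data for their concatenation. Then $g\,G_1\cdots G_e=g_1\cdots g_e\,G$. In the $j$th group of variables substitute $w_l=z_j\q^{p_l}$. This is legitimate in each $G_j$ and in $G$. After division by the monomials coming from $g_1,\dots,g_e$, we find that the product of the $e$ lattice monomials in $z_1,\dots,z_e$, multiplied by the specialization of $g$, equals the specialization of $G$. The specialization of $g$ is homogeneous and nonzero on $(\q^{\mathbb{Z}})^e$. This gives regularity, and setting all $z_j=z$ gives the product rule.
\end{proof}

On $\mathcal{B}$ put $b_rc=0$ and $b_{-r-1}c=D^rb\cdot R^rc/[r]_\q!$ for $r\geq0$. The $\q$-Leibniz rule gives
\[
(b_{-r-1}c)_{-s-1}(R^rd)=\sum_{l=0}^s\q^{r(s-l)}\gauss{r+l}{l}_\q b_{-r-l-1}(c_{l-s-1}d),
\]
which is the associativity axiom of \cite{Ko2} written in components. The vacuum axioms are immediate. So every subspace of $\mathcal{B}$ which contains $1$ and is closed under these products is a nonlocal $\q$-vertex algebra. As in \cite{Ko2}, the products in such an algebra are always understood to be the ones above.

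\subsection{The generated algebra}
Recall that $\|p\|=\sum_j\max(p_j-p_{j-1},0)$. This function is subadditive, and it equals $1$ on the indicator vector of an interval. We have $\max_jp_j\leq\|p\|\leq|p|$, and the first inequality is an equality when $p$ is unimodal.

A \emph{nest} $\Nc$ is a finite multiset of nonempty intervals in $\{1,\dots,m\}$, any two of which are disjoint or nested. Let $\bb_\Nc$ be obtained from $b_1\cdots b_m$ by applying $D$ to the subproduct over each interval of $\Nc$, starting from the inner ones.

If $\|p\|\leq n\leq|p|$, we construct a nest $\Nc(p,n)$ of $n$ intervals whose indicator vectors add up to $p$. Start with the connected components of the sets $\{j:p_j\geq e\}$, $e\geq1$. They form a nest of $\|p\|$ intervals. While there are fewer than $n$ intervals, take the leftmost shortest interval $J$ of length greater than $1$ and split off its first element. Every other interval meeting $J$ is a singleton or contains $J$, so we again have a nest. Splitting is possible until there are $|p|$ intervals.

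Let $V_n(\bb)$ be the space of all operators $z^{-n}\sum_{p\in\N^m,\,\|p\|\leq n}c_p\,\bb(z\q^p)$ with $c_p\in\F$ such that
\begin{equation}\label{orth}
\sum_pc_pf(\q^p)=0\quad\text{for all polynomials $f$ of degree less than $n$.}
\end{equation}

\begin{thm}\label{structure}
Let $\Sc\subset\mathcal{E}(L)$ be $\q$-regular.
\begin{enumerate}
\item There is a smallest nonlocal $\q$-vertex algebra $\gen{\Sc}$ containing $\Sc$. It is the sum of the spaces $V_n(\bb)$ over all words $\bb$ in $\Sc$ and all $n\geq0$.
\item The space $V_n(\bb)$ contains $\bb_\Nc$ for every nest of $n$ intervals. It is spanned by the operators $\bb_{\Nc(p,n)}$ with $\|p\|\leq n\leq|p|$.
\item Let $b_*\in\om(K,L((z)))$ be such that all words $(\bb,b_*)$ are $\q$-regular, in the same sense. Then the smallest $D$-stable $\gen{\Sc}$-module containing $b_*$ is the sum of the spaces $V_n(\bb,b_*)$.
\end{enumerate}
\end{thm}

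\begin{proof}
The span $V$ of all $\bb_\Nc$ is the smallest $D$-stable unital subalgebra of $\mathcal{B}$ containing $\Sc$. The identity
\[
D^{r+1}b\cdot R^{r+1}c=D(D^rb\cdot R^rc)-\q^rD^rb\cdot R^rDc
\]
shows, by induction on $r$, that $V$ is closed under all products. Conversely, $bc=b_{-1}c$ and $Db=b_{-2}1$, so every nonlocal $\q$-vertex algebra containing $\Sc$ contains $V$. The same argument shows that the module in (3) is spanned by the $(\bb,b_*)_\Nc$. It remains to prove (2), and the proof applies equally to the words $(\bb,b_*)$.

Encode the coefficients in the polynomial $c=\sum_pc_pT_1^{p_1}\cdots T_m^{p_m}$. By taking $f$ to be a monomial, we see that \eqref{orth} means $c(\q^e)=0$ for all $e\in\N^m$ with $|e|<n$. Let $\Nc$ have $n$ intervals. Since $D(z^{-\nu}F)=z^{-\nu-1}(\q^{-\nu}R-1)F/(\q-1)$, the operator $z^n\bb_\Nc$ is encoded by
\[
c_\Nc=\prod_{J\in\Nc}\frac{\q^{-\nu_J}\prod_{j\in J}T_j-1}{\q-1},
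\]
where $\nu_J$ is the number of derivatives applied earlier inside $J$. Each exponent $p$ in $c_\Nc$ is a sum of at most $n$ indicator vectors of intervals, so $\|p\|\leq n$. Now apply the same formula to the scalar series $b_j=z^{e_j}$. The result $c_\Nc(\q^e)z^{|e|-n}$ is a polynomial in $z$, so $c_\Nc(\q^e)=0$ for $|e|<n$. Thus $\bb_\Nc\in V_n(\bb)$.

The polynomial $c_{\Nc(p,n)}$ is a nonzero multiple of $T^p$ plus terms of lower total degree. Given any $c$ satisfying the two conditions which define $V_n(\bb)$, we can therefore subtract multiples of these polynomials until the degree is less than $n$. The remainder vanishes at all $\q^e$ with $|e|<n$, so it is zero by Lemma \ref{grid}.
\end{proof}

\begin{rem}
The polynomials $c_{\Nc(p,n)}$ are linearly independent. So the spanning set in (2) is a basis whenever the lattice monomials are independent, as they are for $b(z)=\sum_{r\geq0}v_rz^r$ acting on the free algebra in the $v_r$. After a change of coordinates, the sets $\{\|p\|\leq n\}$ consist of the lattice points in the dilates of the root polytope of Gelfand, Graev and Postnikov \cite{GGP}. The initial nest in our construction corresponds to their noncrossing triangulation.
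\end{rem}

\subsection{Exchange relations}
Fix $\bb=(b_1,\dots,b_M)$. For each pair $j\neq l$, suppose that either $\zeta_{jl}=\zeta_{lj}=1$, or $\zeta_{jl}$ and $\zeta_{lj}$ are nonproportional linear forms, each involving both of $w_j,w_l$ and no other variable. Assume that $\zeta_{jl}(\q^p)\neq0$ whenever $p_j\geq p_l$. For an ordering $\pi$ of $\{1,\dots,M\}$, let $Z_\pi$ be the product of the $\zeta_{jl}$ with $j$ before $l$. Its degree $\delta$ does not depend on $\pi$. Let $\bb^\pi$ be the reordered word, in which $b_j$ keeps its position $p_j$.

\begin{pro}\label{exchange}
Suppose that there are operators $\Psi(z\q^p)$ such that $\bb^\pi(z\q^p)=\pm Z_\pi(z\q^p)\Psi(z\q^p)$ for all $\pi$ and $p$, with the sign depending only on $\pi$. Then
\[
\sum_\pi V_n(\bb^\pi)=\operatorname{span}\big\{z^{\delta-n}\partial^r\Psi\ :\ r\in[0,n]^M,\ |r|+\delta\geq n\big\},
\]
where $\partial^r$ is applied to the function $p\mapsto\Psi(z\q^p)$. If $\zeta_{jM}=1$ for all $j$, and no $\zeta_{jl}$ vanishes at a point $\q^p$, then the statement also holds with $\pi$ restricted to the orderings which end in $M$.
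\end{pro}

\begin{proof}
Let $P_\pi\subset[0,n]^M$ be the set of those $p$ for which the reordered vector has $\|\cdot\|\leq n$. Let $E$ be the span, over all $\pi$, of the functionals $\psi\mapsto\sum_{p\in P_\pi}c_pZ_\pi(\q^p)\psi(p)$ with $c$ satisfying \eqref{orth}. The left-hand side is $z^{\delta-n}E\,\Psi$. By (N), it suffices to show that a scalar function $\psi$ on $[0,n]^M$ is annihilated by $E$ exactly when it is a polynomial in $\q^p$ of degree less than $n-\delta$. Such polynomials are clearly annihilated.

Conversely, let $\psi$ be annihilated. For each $\pi$ there is then a polynomial $f_\pi$ of degree less than $n$ with $Z_\pi\psi=f_\pi$ on $P_\pi$. Let $\pi'$ arise from $\pi$ by interchanging neighbors $j,l$, where $j$ comes first in $\pi$. The polynomial $\zeta_{lj}f_\pi-\zeta_{jl}f_{\pi'}$ has degree at most $n$, and it vanishes on $P_\pi\cap P_{\pi'}$.

This intersection contains all $p\in[0,n]^M$ with the following three properties: $p_j\geq p_l\geq$ all other entries; the entries before $j$ weakly increase; the entries after $l$ weakly decrease. Indeed, such a $p$ is unimodal in both orderings. These conditions follow from a single chain of inequalities among the coordinates. By Lemma \ref{grid} the polynomial is zero.

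Hence $f=f_\pi/Z_\pi$ does not depend on $\pi$. The polynomials $Z_\pi$ for two opposite orderings are coprime, so $f$ is a polynomial, of degree less than $n-\delta$. Given $p$, choose $\pi$ so that it lists $p$ in weakly decreasing order. Then $p\in P_\pi$ and $Z_\pi(\q^p)\neq0$, so $\psi(p)=f(\q^p)$.

In the restricted case we interchange and reverse only the first $M-1$ indices. In the last step we list $p_1,\dots,p_{M-1}$ in weakly increasing order, which again gives a unimodal vector.
\end{proof}

\section{The algebra generated by the Frenkel--Jing and Koyama operators}\label{sec:one}

\subsection{Independence of lattice monomials}
By \eqref{xx}, \eqref{xY} and Proposition \ref{poles}, the following words are $\q$-regular: all words in the $x_i$ and $\Y_o$, and all words in the $\tx_i$, possibly followed by $\Y_\Lambda$. Indeed, the only denominators are $w_j-q^{-1}w_l$, and $q\notin\q^{\mathbb{Z}}$.

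The \emph{content} of a lattice monomial is the multiset of pairs (color, position) of its currents, together with the position $\ell$ of its Koyama operator if it has one. The next lemma refines the separation arguments of \cite{Ko2}.

\begin{lem}\label{separate}
In each of the following families, nonzero lattice monomials with distinct contents are linearly independent over $\F((z))$: monomials in the $x_i$; the same with one factor $\Y_o$; monomials in the $\tx_i$; the same followed by $\Y_\Lambda$.
\end{lem}

\begin{proof}
The maps $H_i^\pm=q^{k/2}z^{\mp1}\ad A_i(\pm1)$ are commuting $\F((z))$-linear derivations. Let $C=([a_{ij}])$, which is an invertible matrix. Put $\theta=q(q^{2k}-1)$ for the currents $\tx_i$, and put $\theta=0$, $k=1$ for the currents $x_i$. By \eqref{heis}, a current of color $j$ at position $p$ is an eigenvector of $H_i^-$ and $H_i^+$, with eigenvalues $C_{ij}\q^{-p}$ and $(C+\theta)_{ij}\q^p$. Since $[a_i(\pm1),\Y_o(u)]=\delta_{io}q^{1/2}u^{\pm1}\Y_o(u)$, the Koyama operator at position $\ell$ has eigenvalues $\beta_i^\pm\q^{\pm\ell}$, where
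\[
\beta_i^-=k_iq^{1-2d_i},\qquad\beta_i^+=\sum_{s\in B_i}q^{2s-1+2d_i}.
\]
It suffices to show that the eigenvalues of a monomial determine its content.

Take two monomials with equal eigenvalues. Let $v_j$ be the difference between their sums $\sum\q^p$ over the currents of color $j$. Let $\varepsilon=\q^{\ell'}-\q^\ell$, or $\varepsilon=0$ if there is no Koyama operator. Apply the involution $q\mapsto q^{-1}$, written as a bar, to the equations for $H^-_i$. We obtain
\[
(C+\theta)v=\varepsilon\beta^+,\qquad Cv=\varepsilon\overline{\beta^-}.
\]
If $\varepsilon\neq0$, then $C\beta^+=(C+\theta)\overline{\beta^-}$. Consider the row $i$ for which $k\in B_i$. Its left side is a polynomial in $q$. Its right side contains the term $k_iq^{-2}$, because $d_i=0$ while $d_j\geq1$ for the other nonempty blocks. This is a contradiction. So $\varepsilon=0$ and $v=0$. As $q$ is an indeterminate, the contents agree.
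\end{proof}

For each algebra or module $V$ considered below, let $V_{\mm,n}$ be the sum of the spaces $V_n(\bb)$ over the words having $m_i$ currents of color $i$. Lemma \ref{separate} shows that $V=\bigoplus V_{\mm,n}$. Put
\[
\ch V=\sum_{\mm,n}\dim V_{\mm,n}\,y^\mm t^n,\qquad y^\mm=\prod_iy_i^{m_i}.
\]
The characters in the Introduction are obtained by setting $y_i=t$. Let $\epsilon(\mm)$ be the sum of $m_im_j$ over the unordered pairs of adjacent colors, and define
\[
\chi_\Lambda=\sum_\mm y^\mm t^{\epsilon(\mm)}\prod_{i\in I}G^{(m_i)}_{k,k-k_i}(t).
\]
For $\mathfrak{sl}_2$ this is the Andrews--Gordon sum \eqref{AG} with $c=k_0$.

\subsection{Bases and characters}
Let $V^0=\gen{x_i:i\in I}\subset\mathcal{E}(L^1)$. Since $\Y_o$ is extended by zero, a word with two letters $\Y_o$ gives zero. Hence
\[
\gen{\Y_o,\,x_i:i\in I}=V^0\oplus V^o,
\]
where $V^o$ is linear in $\Y_o$. Given $\mm$, list the colors $i_1,\dots,i_m$ in a fixed order and put
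\[
\Psi(w)=\frac{\prod_{j<l,\ i_j=i_l}(w_j-w_l)}{\prod_{j<l,\ a_{i_ji_l}=-1}(w_j-qw_l)(w_j-q^{-1}w_l)}\,\nord{x_{i_1}(w_1)\cdots x_{i_m}(w_m)}.
\]
Define $\Psi^o(w,u)$ by inserting $\Y_o(u)$ into the normally ordered product and multiplying by $\prod_{i_j=o}(w_j-u)$. In this subsection $\delta=\epsilon(\mm)+\sum_i\binom{m_i}{2}$.

\begin{thm}\label{levelone}
Let $\mathfrak{g}$ be simply-laced and let $o\in I_1$.
\begin{enumerate}
\item A basis of $V^0_{\mm,n}$ consists of the operators $z^{\delta-n}\partial^r\Psi$, where $r\in[0,n]^m$ is strictly decreasing within each color and $|r|+\delta\geq n$.
\item A basis of $V^o_{\mm,n}$ consists of the operators $z^{\delta-n}\partial^{(r,e)}\Psi^o$, where $(r,e)\in[0,n]^{m+1}$, the vector $r$ is strictly decreasing within each color and positive in color $o$, and $|r|+e+\delta\geq n$.
\item With $\Pi=\prod_i(1+y_i)$, we have
\[
\ch V^0=\frac{\Pi}{1-t\Pi}-\frac{t}{1-t}\chi_{\Lambda_0},\qquad
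\ch V^o=\frac{\Pi}{(1+y_o)(1-t\Pi)^2}-\frac{t}{(1-t)^2}\chi_{\Lambda_o}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Take $\zeta_{jl}=w_j-q^{-a_{i_ji_l}}w_l$ for currents of equal or adjacent colors, and $\zeta_{jl}=1$ for all other pairs. By \eqref{xx} and \eqref{xY}, Proposition \ref{exchange} applies to $\Psi$ and to $\Psi^o$. It gives the spanning sets in (1) and (2), but without the conditions of strict decrease and positivity. Both operators are antisymmetric in the variables of each color, so we may impose strict decrease.

To impose positivity, suppose that $r_j=0$ and $i_j=o$. There is at most one such $j$. On functions $\psi$ on $[0,e]^2$, consider the functional which applies $\partial^e$ to $p\mapsto\psi(p,p)$. It annihilates the polynomials of degree less than $e$. By (N), it is a combination of the $\partial^{(r',e')}$ with $r',e'\leq e$ and $r'+e'\geq e$. Evaluation on the $e$th Newton polynomial in the second variable shows that $\partial^{(0,e)}$ has coefficient $1$. Since $\Psi^o$ vanishes for $w_j=u$, we may replace the pair $(0,e)$ by such pairs $(r',e')$ with $r'\geq1$. The indices stay in $[0,n]$, and their sum does not decrease. So the sets in (1) and (2) span.

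Now drop the inequality involving $\delta$. The same reductions show that the enlarged sets span, up to the factor $z^{\delta-n}$, all values of $\Psi$, respectively $\Psi^o$, at positions in $[0,n]$. Such a value is nonzero exactly when the positions within each color are distinct and, for $\Psi^o$, the positions of color $o$ differ from $\ell$. A nonzero value is a monomial in $z$ times the lattice monomial with decreasing positions. By Lemma \ref{separate}, the two spans have dimensions
\begin{equation}\label{counts}
\prod_i\binom{n+1}{m_i}\qquad\text{and}\qquad(n+1)\binom{n}{m_o}\prod_{i\neq o}\binom{n+1}{m_i}.
\end{equation}
These are the sizes of the enlarged sets, which are therefore independent. This proves (1) and (2).

The generating functions of \eqref{counts} are the rational terms in (3). From them we subtract the indices with $|r|+\delta<n$, respectively $|r|+e+\delta<n$. These automatically lie in $[0,n]$. Strictly decreasing sequences of $m$ nonnegative integers have generating function $t^{\binom m2}/(t)_m$, and positivity contributes a factor $t^m$. Since $G^{(m)}_{1,1}=t^{m(m-1)}/(t)_m$ and $G^{(m)}_{1,0}=t^{m^2}/(t)_m$, the formulas follow.
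\end{proof}

\begin{rem}
The proof is unchanged if $V^0$ is restricted to $L_0$. So for $\mathfrak{sl}_2$ the algebra $V^0$ is the algebra $\gen{x(z)}$ of \cite{Ko2}. At $y=t$ its character begins $1+t+t^2+2t^3+4t^4+7t^5$. For example, the weight $3$ space is spanned by $x^{[2]}(z)$ and $z^{-1}x(z\q)x(z)$. In higher rank the currents are not quasi-commutative, so the existence of $V^0$ already needs Theorem \ref{structure}.
\end{rem}

\section{Higher levels and the Andrews--Gordon identities}\label{sec:higher}

\subsection{Vanishing of lattice monomials}
By Proposition \ref{poles}, reordering the currents $\tx_i$ in a lattice monomial multiplies it by a nonzero scalar. The vanishing for $k+1$ consecutive positions in the next lemma is the quantum integrability of \cite{DM,DF}.

\begin{lem}\label{vanish}
A lattice monomial in the $\tx_i$ vanishes exactly when the positions of some color include $k+1$ consecutive integers. A lattice monomial followed by $\Y_\Lambda(z\q^\ell)$ vanishes exactly when this happens, or when the positions of some color $i$ include $\ell,\ell+1,\dots,\ell+k-k_i$.
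\end{lem}

\begin{proof}
In \eqref{sum}, let $w_1,\dots,w_e$ have color $i$ and specialize $w_{j+1}=\q w_j$ for $j<e$, keeping the other variables generic. By the table, only the terms with $\sigma_1>\dots>\sigma_e$ survive. For $e=k+1$ there are none. For $e=k-k_i+1$ and $k_i>0$ these inequalities give
\[
\min B_i=e-d_i\leq\sigma_{d_i+1}\leq k-d_i=\max B_i.
\]
So each surviving term contains $w_{d_i+1}-\q^{d_i}u$, which vanishes for $w_1=u$. This proves that the conditions are sufficient.

Suppose that neither condition holds. The positions occupied by color $i$ split into maximal runs of consecutive integers, each of length at most $k$. We assign a slot to each occupied position, strictly decreasing along each run, so that position $\ell+d_i$ does not receive a slot in $B_i$. To do so, number each run $1,2,\dots$ from its top, with one exception. If $k_i>0$ and a run contains both $\ell+d_i$ and $\ell+k-k_i$, then it does not contain $\ell$, and we number it $k,k-1,\dots$ from its bottom. The slot of $\ell+d_i$ is then at most $k-k_i-d_i<\min B_i$ in the first case, and at least $k-d_i+1>\max B_i$ in the second. Let $\sigma^*$ be the resulting assignment of slots to currents. By the table, $\Omega_{\sigma^*}$ is finite and nonzero at the point $(w,u)=(\q^p,\q^\ell)$.

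Apply \eqref{sum} to the vacuum vector $(1\otimes1)^{\otimes k}$. The $\kappa_{i_j}(w_j)$ and the creation part of $\Y_\Lambda(u)$ form an invertible factor which does not depend on $\sigma$, and we remove it. Take the group algebra component of the term $\sigma^*$, and set all $a_i^{(s)}(-r)$ with $r\geq2$ equal to zero. We are left with
\[
\sum_\sigma\gamma_\sigma\Omega_\sigma\exp\Big(\sum_{i,s}v_{i,s}P_{i,s}(\sigma)\Big),\qquad P_{i,s}(\sigma)=\sum_{j:\ i_j=i,\ \sigma_j=s}w_j.
\]
Here the $\gamma_\sigma$ are nonzero constants, and $\sigma$ runs over a set containing $\sigma^*$. The element $v_{i,s}$ is a nonzero multiple of $a_i^{(s)}(-1)$ plus a combination of the $a_i^{(s')}(-1)$ with $s'<s$. So the $v_{i,s}$ are algebraically independent. If the lattice monomial were zero, then for every polynomial $F$ the rational function $\sum_\sigma\gamma_\sigma\Omega_\sigma F(P(\sigma))$, which is regular at our point by Proposition \ref{poles}, would vanish there.

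At that point, $P(\sigma)$ determines the multiset of positions of each color in each slot. Since $\sigma^*$ depends only on color and position, $P(\sigma)\neq P(\sigma^*)$ for $\sigma\neq\sigma^*$. Choose $F_0$ equal to $1$ at $P(\sigma^*)$ and to $0$ at the other $P(\sigma)$. Take $F=F_0^\nu$ with $\nu>\binom m2$, and approach the point along a generic line. Each $\Omega_\sigma$ has a pole of order at most $\binom m2$, so the limit is $\gamma_{\sigma^*}\Omega_{\sigma^*}\neq0$. Hence the monomial is nonzero. Without $\Y_\Lambda$ the argument is the same, with every run numbered from its top.
\end{proof}

\subsection{A filtered basis for one color}
For $1\leq j\leq k+1$, let $\mathcal{A}(M,j)$ be the quotient of $\F[X_0,\dots,X_M]$ by those of the monomials
\begin{equation}\label{strings}
X_0X_1\cdots X_{j-1},\qquad X_pX_{p+1}\cdots X_{p+k}\quad(p\geq0)
\end{equation}
whose indices do not exceed $M$. Let $\xi_r$ be the result of applying $\partial^r$ to $p\mapsto X_p$. Then $\xi_0,\dots,\xi_M$ are coordinates on the polynomial ring. Give $\xi_r$ the \emph{weight} $r$, and let $F^d$ be the span of the monomials in the $\xi_r$ of weight at least $d$.

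We identify $\prod\xi_s^{f_s}$ with the partition having multiplicities $f_s$, and we put $f_{-1}=k+1-j$. Call the monomial \emph{Gordon} if $f_{s-1}+f_s\leq k$ for all $s\geq0$. Gordon monomials of degree $m$ are counted by $G^{(m)}_{k,j-1}$.

\begin{defn}
A monomial is \emph{$(N,j)$-admissible} if it is Gordon, or if the least $s\geq0$ with $f_{s-1}+f_s>k$ satisfies $(k+1)s>N+f_0+\dots+f_{s-1}$.
\end{defn}

The definition has three immediate consequences.
\begin{enumerate}
\item[(A1)] If $N<0$, every monomial is admissible.
\item[(A2)] If $N\geq0$, a monomial is admissible exactly when $c=f_0$ is less than $j$ and $(f_1,f_2,\dots)$ is $(N+c-k-1,\,k+1-c)$-admissible.
\item[(A3)] An admissible monomial of weight at most $N$ is Gordon.
\end{enumerate}
For (A3), note that a first violation at $s\geq1$ forces the weight to be at least $(k+1)s-f_{s-1}>N$, and that a violation at $s=0$ is allowed only for $N<0$.

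The following proof filters by powers of $\xi_0$, as in the Rogers--Selberg recursion \cite{CLM}. For $k=1$ and $\q=1$, the recursion it produces is the one found by Bai, Gorsky and Kivinen \cite{BGK} for the jets of a double point.

\begin{lem}\label{filtered}
Let $N=M-j+1$. For each $d$, the $(N,j)$-admissible monomials in $\xi_0,\dots,\xi_M$ of weight at least $d$ form a basis of the image of $F^d$ in $\mathcal{A}(M,j)$.
\end{lem}

\begin{proof}
We show that in each degree the number of admissible monomials is $\dim\mathcal{A}(M,j)$, and that they span the associated graded algebra. For the inductions we allow any $M\geq N+j-1$.

\emph{Counting.} Let $H(M,N,j)$ count, by degree, the monomials in $X_0,\dots,X_M$ which are not divisible by any monomial \eqref{strings} with indices at most $N+j-1$. For $N<0$ there is no restriction. For $N\geq0$, such a monomial omits one of $X_0,\dots,X_{j-1}$. Let $X_{j-1-c}$ be the last one omitted, where $0\leq c<j$. The monomial is $X_{j-c}\cdots X_{j-1}$ times a monomial $\mu$ in the $M$ variables other than $X_{j-1-c}$. The only condition on $\mu$ is to avoid $X_j\cdots X_{j+k-c}$ and the $X_p\cdots X_{p+k}$ with $p\geq j$, whenever their indices are at most $N+j-1$. Renumbering from $X_j$, we get
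\[
H(M,N,j)=\sum_{c=0}^{j-1}y^cH(M-1,\,N+c-k-1,\,k+1-c).
\]
By (A1) and (A2), the admissible monomials obey the same recursion and initial conditions.

\emph{Initial forms.} We may assume that $N\geq0$. Put $\xi(w)=\sum_{r\leq M}\xi_rw^r$ and
\[
S(w)=\xi(w)\xi(\q w)\cdots\xi(\q^kw)=\sum_eS_ew^e.
\]
Let $X(w)=\sum_{r\leq M}\xi_r(w-1)\cdots(w-\q^{r-1})$, so that $X(\q^p)=X_p$ for $0\leq p\leq M$. Let $T(w)=X(w)X(\q w)\cdots X(\q^kw)$. The coefficient of $w^e$ in $T(w)$ is $S_e$ plus terms of higher weight. The value $T(\q^p)$ vanishes in $\mathcal{A}(M,j)$ for $j-1-k\leq p\leq N+j-1-k$, since for $p\leq0$ it is divisible by $X_0\cdots X_{j-1}$. Taking divided differences at these $N+1$ nodes, we see that $S_0,\dots,S_N$ vanish in the associated graded algebra. So does $\xi_0^j$, which is the lowest weight part of $X_0\cdots X_{j-1}$.

\emph{Spanning.} It remains to prove that the admissible monomials span
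\[
Q=Q(M,N,j)=\F[\xi_0,\dots,\xi_M]/(\xi_0^j,S_0,\dots,S_N).
\]
For $c<j$, the layer $\xi_0^cQ/\xi_0^{c+1}Q$ is a cyclic $\F[\xi_1,\dots,\xi_M]$-module. Put $N'=N+c-k-1$. If $N'<0$, then admissible monomials span the layer by (A1) and (A2). Let $N'\geq0$.

Then $k+1-c\leq N$. Modulo $\xi_0^{c+1}$, the polynomial $S_{k+1-c}$ is $\xi_0^c\xi_1^{k+1-c}$ times an elementary symmetric function of $1,\q,\dots,\q^k$, which is nonzero. So $\xi_1^{k+1-c}$ annihilates the layer. Next, comparison of coefficients in $\xi(\q^{k+1}w)S(w)=\xi(w)S(\q w)$ gives
\[
(1-\q^e)\,\xi_0S_e\in(S_0,\dots,S_{e-1}).
\]
Hence $\xi_0^cS_e=0$ in $Q$ for $e\leq N+c$. Modulo $\xi_0$, the polynomial $S_{e+k+1}$ is a power of $\q$ times $S_e$ written in the variables $\xi_1,\xi_2,\dots$. Thus the layer is a quotient of $Q(M-1,N',k+1-c)$. Induction on $N$ and (A2) finish the proof.
\end{proof}

\subsection{Bases and characters}
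Fix $h\geq0$ and let
\[
\Sc_h=\{\tx_i(z\q^j):i\in I,\ 0\leq j\leq h\}.
\]
For $h\geq k-1$, the algebra $\gen{\Sc_h}$ contains the products $\tx_i(z)\tx_i(z\q)\cdots\tx_i(z\q^{m-1})$, $m\leq k$, which are the quasi-particles in the sense of \cite{Ko1,Ko2}. Given $\mm$, list the colors $i_1,\dots,i_m$ with equal colors together. From now on $\delta=\epsilon(\mm)$ and
\[
\Psi(w)=\tx_{i_1}(w_1)\cdots\tx_{i_m}(w_m)\Big/\prod_{j<l,\ a_{i_ji_l}=-1}(w_j-qw_l).
\]
This operator is symmetric in the variables of each color. For $\mathfrak{sl}_2$, the operator $\partial^r\Psi$ is a nonzero multiple of $z^{|r|}\tx^{[r_1]}(z)\cdots\tx^{[r_m]}(z)$.

Let $\mathsf{a}_M(y)$ be the Hilbert series of $\mathcal{A}(M,k+1)$, with $\mathsf{a}_{-1}=1$. Splitting the support of a monomial into runs gives
\[
\sum_{M\geq-1}\mathsf{a}_M(y)t^{M+1}=\frac{B}{1-tB},\qquad B=\sum_{e=0}^k\Big(\frac{yt}{1-y}\Big)^e.
\]

\begin{thm}\label{algebra}
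Let $\mathfrak{g}$ be simply-laced, $k\geq1$, $h\geq0$ and $V=\gen{\Sc_h}$. A basis of $V_{\mm,n}$ consists of the operators $z^{\delta-n}\partial^r\Psi$ such that $|r|+\delta\geq n$ and the entries of $r$ in each color form an $(n+h-k,\,k+1)$-admissible partition with parts in $[0,n+h]$. If $h\geq k-1$, then
\begin{equation}\label{chV}
\ch V=\sum_{n\geq0}t^n\prod_{i\in I}\mathsf{a}_{n+h}(y_i)-\frac{t}{1-t}\,\chi_{k\Lambda_0}.
\end{equation}
\end{thm}

\begin{proof}
Take commuting variables $X_{i,p}$, where $i\in I$ and $0\leq p\leq n+h$. Define a linear map $\rho$ by $\rho(\prod_jX_{i_j,p_j})=\Psi(z\q^p)$. By Lemmas \ref{separate} and \ref{vanish}, it induces an injection on the part of multidegree $\mm$ in $\bigotimes_i\mathcal{A}(n+h,k+1)$. We filter this tensor product by total weight.

Let $\xi_{i,r}^{(p)}$ be the divided difference of $X_{i,\cdot}$ at the nodes $\q^p,\dots,\q^{p+r}$. By Proposition \ref{poles}, Proposition \ref{exchange} applies to the word $(\tx_{i_j}(z\q^{h_j}))_j$. Here $\zeta_{jl}=\q^{h_j}w_j-q\,\q^{h_l}w_l$ for adjacent colors, and $\zeta_{jl}=1$ otherwise. So $z^{n-\delta}V_{\mm,n}$ is spanned by the elements
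\[
\rho\Big(\prod_j\xi^{(h_j)}_{i_j,r_j}\Big),\qquad h_j\in[0,h],\quad r_j\in[0,n],\quad|r|\geq n-\delta.
\]
Let $U_i^r$ be the space of linear forms in the $X_{i,p}$ which lie in $F^r$. It has dimension $n+h+1-r$. For $r\leq n$, the elements $\xi_{i,r'}^{(p)}$ with $p\leq h$ and $r\leq r'\leq n$ lie in $U_i^r$ by (N). Their top indices $p+r'$ take all the values $r,\dots,n+h$, so they span $U_i^r$. Therefore the displayed elements span the image of $\sum\prod_jU^{r_j}_{i_j}$, summed over $r\in[0,n]^m$ with $|r|\geq n-\delta$. The bound $r_j\leq n$ can be dropped, since lowering a larger $r_j$ to $n$ enlarges the product and preserves the inequality. Hence
\begin{equation}\label{Fn}
V_{\mm,n}=z^{\delta-n}\rho(F^{n-\delta}).
\end{equation}
Lemma \ref{filtered}, applied to each color, now gives the basis.

All admissible indices, with no condition on $|r|$, are counted by $\prod_i\mathsf{a}_{n+h}(y_i)$. If $h\geq k-1$, then $n+h-k\geq n-1$. By (A3), the indices with $|r|+\delta<n$ are then exactly the Gordon ones satisfying this inequality. They are counted by $t\chi_{k\Lambda_0}/(1-t)$.
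\end{proof}

\begin{rem}
The bound $h\geq k-1$ in \eqref{chV} is sharp. If $h<k-1$, the partition of $n-1$ into $k+1$ parts differing by at most one is admissible but not Gordon. Also, the nonvanishing in Lemma \ref{vanish} was checked on the vacuum vector. So Theorem \ref{algebra} also holds on the submodule of $L$ generated by that vector. Finally, for $k\geq2$ we have $\tx_i(z\q)\tx_i(z)\neq0$. By \eqref{xkappa}, the product of two undressed currents of color $i$ therefore has a pole at $w_1=\q w_2$. This is why their product $x_i^{[1]}(z)_{-1}x_i(z)$ does not exist.
\end{rem}

Now let $\Lambda\neq k\Lambda_0$ and $h\geq k-1$. Let $W$ be the smallest $D$-stable $\gen{\Sc_h}$-module containing $\Y_\Lambda(z)$. Introduce further variables $Y_0,\dots,Y_n$, and let $\eta_\ell$ be the result of applying $\partial^\ell$ to them. Give $\eta_\ell$ the weight $\ell$. Let $\rho(\prod_jX_{i_j,p_j}Y_\ell)$ be the value at $(z\q^p,z\q^\ell)$ of $\Psi(w)\Y_\Lambda(u)$. Put
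\[
\mathcal{A}_\ell=\bigotimes_{i\in I}\mathcal{A}(n+h,k+1)\big/(X_{i,\ell}\cdots X_{i,\ell+k-k_i}),
\]
where a relation is omitted if its last index exceeds $n+h$. Let $\mathsf{b}_{n,\ell}(y)$ be the multigraded Hilbert series of this monomial algebra. For $0\leq\ell\leq n$, let $\mathcal{C}_\ell$ consist of the following polynomials of multidegree $\mm$.
\begin{enumerate}
\item[(i)] The monomials in the $\xi^{(\ell)}_{i,r}$, $r\leq n+h-\ell$, which have total weight at least $n-\delta-\ell$ and whose part of each color $i$ is $(n+h-\ell-k+k_i,\ k-k_i+1)$-admissible.
\item[(ii)] For each monomial in the $X_{i,p}$ which is nonzero in $\mathcal{A}_\ell$ and has a factor $X_{i,p}$ with $p<\ell$, the polynomial obtained by replacing one chosen such factor by $\xi^{(p)}_{i,n-\ell}$.
\end{enumerate}

\begin{thm}\label{module}
The operators $z^{\delta-n}\rho(\mu\eta_\ell)$, with $0\leq\ell\leq n$ and $\mu\in\mathcal{C}_\ell$, form a basis of $W_{\mm,n}$. Moreover,
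\[
\ch W=\sum_{n\geq0}t^n\sum_{\ell=0}^n\mathsf{b}_{n,\ell}(y)-\frac{t}{(1-t)^2}\,\chi_\Lambda.
\]
\end{thm}

\begin{proof}
Let $\mathcal{M}$ be the part of multidegree $\mm$ in $\bigoplus_{\ell=0}^n\mathcal{A}_\ell Y_\ell$. By Lemmas \ref{separate} and \ref{vanish}, $\rho$ induces an injection on $\mathcal{M}$. By Theorem \ref{structure}(3) and the restricted case of Proposition \ref{exchange}, the proof of \eqref{Fn} gives $W_{\mm,n}=z^{\delta-n}\rho(F^{n-\delta})$.

Let $\gamma(d)$ be the number of families of partitions of total weight at most $d$ in which the partition of color $i$ has $m_i$ parts and is Gordon for $j=k-k_i+1$. Put $\Gamma=\sum_{0\leq d<n-\delta}\gamma(d)$.

We first extend the proposed set to a basis of $\mathcal{M}$. In $\mathcal{A}_\ell$, the monomials with all positions at least $\ell$ span a copy of $\bigotimes_i\mathcal{A}(n+h-\ell,\,k-k_i+1)$. By Lemma \ref{filtered}, its part of multidegree $\mm$ has a basis consisting of (i) and of the admissible monomials of weight less than $n-\delta-\ell$. Since $h\geq k-1$, property (A3) shows that the latter are exactly the Gordon monomials of such weight. There are $\gamma(n-\delta-\ell-1)$ of them.

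Each element of (ii) is a nonzero multiple of its defining monomial, plus monomials with a larger sum of positions. So (ii) completes the above to a basis of $\mathcal{A}_\ell$ in multidegree $\mm$. Since $\eta_\ell$ is a nonzero multiple of $Y_\ell$ plus terms with smaller $\ell$, multiplication by $\eta_\ell$ gives a basis of $\mathcal{M}$. Thus the elements $\mu\eta_\ell$, $\mu\in\mathcal{C}_\ell$, are independent and span a subspace of codimension $\Gamma$. They all lie in $F^{n-\delta}$.

It remains to find $\Gamma$ independent functionals on $\mathcal{M}$ which vanish on $F^{n-\delta}$. Fix a color $i$ and $d\geq0$. Apply Lemma \ref{filtered} with $j=k-k_i+1$ and $M\geq d+k$. By (A3), the quotient $\mathcal{A}(M,j)/F^{d+1}$ has a basis of Gordon monomials of weight at most $d$. By (N), its dual in degree $m_i$ consists of the symmetric polynomials of degree at most $d$ which vanish at the points $\q^p$, $p\in[0,M]^{m_i}$, whose monomial is divisible by one of \eqref{strings}. The grid has more than $d$ values in each free variable. Hence this vanishing is equivalent to identical vanishing on the loci
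\[
(w_1,\dots,w_{k+1})=(w,\q w,\dots,\q^kw),\qquad(w_1,\dots,w_j)=(1,\q,\dots,\q^{j-1}).
\]
So the symmetric polynomials vanishing on these loci have a basis whose degrees are the weights of the Gordon partitions.

Take products over the colors. For each $d<n-\delta$ we obtain $\gamma(d)$ independent polynomials $f(w)$ of degree at most $d$. The homogeneous polynomials $u^df(w/u)$, for all these $d$ and $f$, form an independent set of size $\Gamma$. Evaluate them at $(\q^p,\q^\ell)$. They vanish on all the relations of the algebras $\mathcal{A}_\ell$, so they define functionals on $\mathcal{M}$. Their degrees are less than $n-\delta$, so they annihilate $F^{n-\delta}$. They remain independent as functionals, because a polynomial of degree less than $n$ is determined by its values on $[0,n]^{m+1}$. This proves the statement about the basis.

Finally, $\dim W_{\mm,n}=\dim\mathcal{M}-\Gamma$, and the generating function of $\Gamma$ is $t\chi_\Lambda/(1-t)^2$.
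\end{proof}

For $\mathfrak{g}=\mathfrak{sl}_2$ and $y=t$, the Andrews--Gordon identity turns the correction terms in Theorems \ref{algebra} and \ref{module} into the products stated in the Introduction.

\end{document}
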